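\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[british]{babel}

\newcommand{\comp}{\mathbin{;}}
\newcommand{\ccup}{\mathbin{\sqcup\kern -6pt\sqcup}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Rel}{{\sf Rel}}
\newcommand{\M}{\mathcal M}
\newcommand{\f}[1]{\mathsf{#1}}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{pro}[thm]{PROPOSITION}
\newenvironment{proof}{\par\noindent PROOF: }{\hfill$\Box$\par\medskip}

\title{A finitely axiomatised algebra of non-deterministic programs:\\ choice, splitting and loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Binary relations under composition and union cannot be finitely axiomatised, and the same is true for demonic composition and demonic join. We show that both failures can be repaired by enlarging the signature, so that the finitisation problem has a positive solution for sequencing and choice. There is a ternary term $\vartheta$ of Tarski's calculus of relations such that the algebras of relations with composition, union and $\vartheta$ form, up to isomorphism, a finitely based variety. The same term yields a finitely based variety of algebras of relations in which both compositions, both joins, both refinement orders, the constellation product and the empty relation are available together. No repair of this kind is possible with first-order operations that are safe for bisimulation. The varieties do not have the identity relation in their signature. With identity and Kleene star we obtain an equational result: one further definable operation makes the whole equational theory of relational Kleene algebra finitely based.
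\end{abstract}

We write $\Rel(X)$ for the set of binary relations on a non-empty set $X$. The \emph{row} of $a\in\Rel(X)$ at $x$ is $a(x)=\{y:(x,y)\in a\}$, and its \emph{column} at $y$ is $\{x:(x,y)\in a\}$. For a signature $S$ of operations and predicates on relations, $R(S)$ consists of the structures that embed in some $(\Rel(X),S)$. Such an embedding is a \emph{representation}.

\section{Introduction}

Composition of relations is easy to axiomatise alongside inclusion, by a theorem of Zarecki\u{\i} \cite{Zar}, or alongside intersection, by a theorem of Bredikhin and Schein \cite{BS}. A theory of non-deterministic programs needs union, however, and Andr\'eka \cite{And88} proved that $R(\comp,\cup)$ has no finite axiomatisation. The familiar enlargements of this signature are no better; see \cite{AM} for the positive fragments of Tarski's signature and \cite{HM11} for domain operations.

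The study of total correctness leads to \emph{demonic composition} and \emph{demonic join},
\begin{align*}
a*b&=\{(x,y)\in a\comp b: a(x)\subseteq\dom(b)\},\\
a\ccup b&=\{(x,y)\in a\cup b: x\in\dom(a)\cap\dom(b)\}.
\end{align*}
\emph{Demonic refinement} $a\sqsubseteq b$ means $a\ccup b=b$. The \emph{constellation product} $a\cdot b$ is $a\comp b$, defined only when the range of $a$ lies in $\dom(b)$. Hirsch, Mikul\'as and Stokes \cite{HMS} proved that $R(*,\ccup)=R(\comp,\cup)$, so this class inherits Andr\'eka's theorem, and that $R(*,\subseteq)$ is not finitely axiomatisable. Hirsch and \v Semrl proved the same for $R(\comp,\sqsubseteq)$ and $R(\comp,\ccup)$ \cite{HS1,HS2}. These results leave a basic question. Is there \emph{any} finitely axiomatisable algebra of relations that has both sequencing and choice?

This is an instance of the finitisation problem of algebraic logic, which asks whether finite axiomatisability can be restored by adding permutation-invariant operations (see \cite[Section 3.5]{TG} and \cite{Nem}). Auxiliary symbols in the manner of Craig and Vaught \cite{CV} do not answer it, since each new symbol must have a fixed meaning on relations and every model of the axioms must be representable with that meaning. The known evidence is mostly negative. Bir\'o \cite{Biro} showed that finitely many first-order definable operations cannot repair Tarski's full signature. Hodkinson and Mikul\'as \cite{HodM} showed that term-definable operations cannot repair intersection, composition and converse. There is a positive precedent without union: representable ordered monoids have no finite axiomatisation \cite{Hir}, but Bredikhin found one for their expansion by converse, domain and range (see \cite{HM13}).

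We answer the question positively. The main result, Theorem~\ref{main}, gives finitely many equations that define exactly the representable algebras in a signature containing all the operations and orders above. Every operation in the signature is a \emph{relational term}, that is, it is built from the Boolean operations, composition, converse and the diagonal $1'$. For composition and union alone, one extra ternary term $\vartheta$ is enough (Corollary~\ref{semiring}). We know of no earlier finitely axiomatisable class $R(S)$ with $S$ a permutation-invariant signature containing $\comp$ and $\cup$.

The purpose of $\vartheta$ is to split a program that refines $b\cup c$ into a part refining $b$ and a part refining $c$. This is a natural thing to try, because the negative proofs for the two joins rely on a failure of distributivity, as remarked in \cite{HS2}. Intersection would also split programs, but $R(\comp,\cup,\cap)$ is not finitely axiomatisable either \cite{And91}. Our term is designed to obey no laws beyond a short list. Its axioms are natural, although its definition is contrived.

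Section~\ref{axioms} gives the axioms. Section~\ref{filters} represents every operation except $\vartheta$. The method there is the action on prime filters, which goes back to J\'onsson and Tarski \cite{JT}; compare Andr\'eka's theorem that a distributive lattice-ordered semigroup is representable once its meet is disregarded \cite{And91}. Section~\ref{universal} is the centre of the paper. It constructs one relational term that can be made to compute any prescribed local operation by changing the representation. In Section~\ref{results} we deduce the finite axiomatisations and show that ordinary loop-free program constructs could not have given them.

The constant $1'$ is not in the signature of the main theorem, and we do not know whether it can be added. In Section~\ref{loops} we admit $1'$ and iteration, and solve the finitisation problem for the equational theory of relational Kleene algebra.

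\section{The signature and its axioms}\label{axioms}

\subsection{Guards}

For a relation $b$, let $D_b$ and $A_b$ be the restrictions of $1'$ to $\dom(b)$ and to its complement. We call these \emph{guards}, and write $\bar g$ for the guard complementary to $g$. Guards need not be elements of our algebras. They occur inside four binary operations, which send $(a,b)$ to
\[D_b\comp a,\qquad A_b\comp a,\qquad a\comp D_b,\qquad a\comp A_b.\]
Let $\Gamma$ consist of these four operations together with $\comp$, $\cup$ and $\emptyset$. Then
\begin{equation}\label{demonic}
a*b=A_{a\comp A_b}\comp(a\comp b),\qquad a\ccup b=(D_b\comp a)\cup(D_a\comp b),
\end{equation}
and $a\cdot b$ is defined exactly when $a\comp A_b=\emptyset$. So $*$, $\ccup$, $\subseteq$, $\sqsubseteq$ and $\cdot$ can all be expressed in $\Gamma$.

In abstract algebras we use juxtaposition, $+$ and $0$, and $a\le b$ means $a+b=b$. A \emph{guarded semiring} is a $\Gamma$-algebra satisfying the following equations. Here $g$ stands for either $D_d$ or $A_d$, with $d$ a further variable, so the list is finite.
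\begin{enumerate}
\item[(G1)] $+$ is a semilattice operation with neutral element $0$, the product is associative and distributes over $+$ on both sides, and $0a=a0=0$.
\item[(G2)] $g(a+b)=ga+gb$ and $(a+b)g=ag+bg$.
\item[(G3)] $ga+\bar ga=a=ag+a\bar g$.
\item[(G4)] $\bar g(ga)=0=(ag)\bar g$.
\item[(G5)] $g(ab)=(ga)b$, \ $(ag)b=a(gb)$ and $(ab)g=a(bg)$.
\item[(G6)] $A_aa=0=D_0a$.
\item[(G7)] $A_{ab}(aD_b)=0=A_{ga}(g(D_ab))$.
\end{enumerate}
All are valid for relations. For instance, (G7) says that a point with an $a$-successor in $\dom(b)$ lies in $\dom(ab)$, and that a point of $\dom(a)$ satisfying $g$ lies in $\dom(ga)$.

\subsection{Splittings}

A ternary operation $f$ on a semilattice is a \emph{splitting} if it satisfies
\begin{enumerate}
\item[(S1)] $f(a,b,c)\le a$ and $f(a,b,c)\le b$,
\item[(S2)] $f(a,a+b,a+b)=a$,
\item[(S3)] $f(a,b+c,b+c)\le f(a,b,c)+f(a,c,b)$.
\end{enumerate}
If $a\le b+c$ then $f(a,b+c,b+c)=a$ by (S2), so $a=f(a,b,c)+f(a,c,b)$. A semilattice with a splitting is therefore distributive:
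\begin{equation}\label{riesz}
a\le b+c\ \Longrightarrow\ a=b'+c'\text{ for some }b'\le b,\ c'\le c.
\end{equation}
A splitting of a guarded semiring is \emph{local} if it also satisfies
\begin{enumerate}
\item[(L)] $f(a,b,c)\,g=f(ha,hb,hc)\,g$, \ where $h=D_{ag}$.
\end{enumerate}
Thus the runs of $f(a,b,c)$ that end in $g$ depend only on how $a,b,c$ behave at states from which $a$ can reach $g$.

\begin{thm}\label{main}
There is a ternary relational term $\vartheta$ such that $R(\Gamma,\vartheta)$ is the class of guarded semirings with a local splitting. It is therefore a variety, defined by the finitely many equations {\rm(G1)--(G7), (S1)--(S3)} and {\rm(L)}.
\end{thm}

The proof ends in Section~\ref{results}. We first show how to correct an arbitrary operation so that it becomes a splitting. Call an $n$-ary operation $\delta$ on $\Rel(X)$ \emph{local} if $\delta(\bar a)\subseteq a_1$ and, for each $v\in X$, the column of $\delta(\bar a)$ at $v$ depends only on the column $U$ of $a_1$ at $v$ and on the rows $a_k(z)$ with $z\in U$ and $1\le k\le n$. Given a ternary $\delta$, put
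\begin{align*}
\delta^\circ(a,b,c)&=a\cap b\cap\delta(a,b,c),\\
m(a,d)&=\delta^\circ(a,d,d)\cup\big((a\cap d)\setminus\delta^\circ(a,a\cup d,a\cup d)\big),\\
\vartheta_\delta(a,b,c)&=\delta^\circ(a,b,c)\cup\big((b\cap m(a,b\cup c))\setminus\delta^\circ(a,c,b)\big).
\end{align*}

\begin{lemma}\label{correct}
\begin{enumerate}
\item[(i)] $\vartheta_\delta$ is a splitting of $\Rel(X)$. It satisfies {\rm(L)} if $\delta$ is local.
\item[(ii)] Suppose a set of relations is closed under $\cup$ and $\delta$, and $\delta$ is a splitting of it. Then $\vartheta_\delta=\delta$ on that set.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $\delta^\circ(a,d,d)\subseteq m(a,d)\subseteq a\cap d$. This gives (S1), and also $\vartheta_\delta(a,d,d)=m(a,d)$. If $a\subseteq d$ then $m(a,d)=a$, which gives (S2). For (S3), take a pair in $m(a,b\cup c)$. If it is in $\delta^\circ(a,b,c)$ or $\delta^\circ(a,c,b)$ we are done. Otherwise, being in $b$ or in $c$, it is in the second part of $\vartheta_\delta(a,b,c)$ or of $\vartheta_\delta(a,c,b)$.

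If $\delta$ is local then so is $\vartheta_\delta$, since every occurrence of $\delta$ has first argument $a$. If $v$ satisfies $g$, the column of $a$ at $v$ lies in $\dom(a\comp g)$. Restricting $a,b,c$ to $\dom(a\comp g)$ therefore changes neither that column nor the rows at its points. This proves (L).

(ii) On such a set $\delta^\circ=\delta$ by (S1), and $m(a,d)=\delta(a,d,d)$ by (S2). The second part of $\vartheta_\delta(a,b,c)$ is then contained in $\delta(a,b,c)$ by (S3).
\end{proof}

\section{Representing composition, union and guards}\label{filters}

In this section $\M\ne\{0\}$ is a guarded semiring with a local splitting $f$.

\subsection{Prime filters}

A set $E\subseteq\M$ is \emph{directed} if it is non-empty and any two of its members have a lower bound in $E$. An \emph{ideal} is a down-set that contains $0$ and is closed under $+$. A \emph{prime filter} is a directed set whose complement is an ideal. We need the standard separation property of distributive semilattices.

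\begin{lemma}\label{sep}
A directed set $E$ disjoint from an ideal $I$ is contained in a prime filter disjoint from $I$.
\end{lemma}
\begin{proof}
Let $J\supseteq I$ be an ideal, maximal among those disjoint from $E$. We show that its complement is directed. If $a,b\notin J$, then by maximality and directedness there are $e\in E$ and $j\in J$ with $e\le a+j$ and $e\le b+j$. By \eqref{riesz}, $e=a'+j_1$ with $a'\le a$ and $j_1\le j$. Since $a'\le b+j$, also $a'=c+j_2$ with $c\le b$ and $j_2\le j$. Then $c\le a,b$, and $c\notin J$ because $e=c+j_1+j_2$.
\end{proof}

We now regard $D_b$ and $A_b$, for $b\in\M$, as formal symbols. A \emph{type} is a set of guards containing exactly one from each pair $g,\bar g$. For a prime filter $F$ let
\[\lambda(F)=\{g: ga\in F\text{ for some }a\},\qquad \rho(F)=\{g: ag\in F\text{ for some }a\}.\]
By (G3), $\lambda(F)$ contains $g$ or $\bar g$. If $F$ contained $ga$ and $\bar gb$, it would contain a common lower bound $c$, and $c=gc+\bar gc\le g(\bar gb)+\bar g(ga)=0$, which is impossible. So $\lambda(F)$ is a type, and likewise $\rho(F)$. Using (G3) again,
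\begin{equation}\label{types}
ga\in F\iff a\in F\text{ and }g\in\lambda(F),\qquad ag\in F\iff a\in F\text{ and }g\in\rho(F).
\end{equation}

Let $X$ consist of the prime filters and the types of the form $\lambda(F)$. Points of the second kind are called \emph{initial}. For a prime filter $F$ and an initial point $\mu$, put
\begin{align*}
t(F)&=\rho(F),& F[a]&=\{ca:c\in F\},\\
t(\mu)&=\mu,& \mu[a]&=\{g_1(\cdots(g_ka)):k\ge0,\ g_1,\dots,g_k\in\mu\}.
\end{align*}
If $E$ is directed and $x\in X$, then $\bigcup_{e\in E}x[e]$ is directed. For initial points this holds because guards act monotonically and $ga\le a$. Write $x\to_aG$ if $G$ is a prime filter containing $x[a]$. By \eqref{types}, $\mu\to_aG$ if and only if $a\in G$ and $\lambda(G)=\mu$.

\begin{lemma}\label{rep}
The map $a\mapsto{\to_a}$ is a $\Gamma$-representation of $\M$, in which $x$ satisfies $g$ exactly when $g\in t(x)$. Moreover, if $E$ is directed and $D_e\in t(x)$ for all $e\in E$, then there is $G$ with $x\to_eG$ for all $e\in E$.
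\end{lemma}
\begin{proof}
Clearly $\to_0$ is empty and the map is monotone. If $\mu\to_{a+b}G$, then $\mu\to_aG$ or $\mu\to_bG$ because $G$ is prime. If $F\not\to_aG$ and $F\not\to_bG$, directedness gives a single $c\in F$ with $ca,cb\notin G$, so $F\not\to_{a+b}G$. Hence union is preserved.

By (G1) and (G5), $x[ab]=x[a]b$. So $x\to_aG\to_bH$ implies $x\to_{ab}H$. Conversely, if $x\to_{ab}H$ then $x[a]$ is disjoint from the ideal $\{d:db\notin H\}$, and Lemma~\ref{sep} gives $G$ with $x\to_aG\to_bH$. Hence composition is preserved.

By (G5) and \eqref{types}, $x\to_{ag}G$ if and only if $x\to_aG$ and $g\in t(G)$. Also $x\to_{ga}G$ if and only if $x\to_aG$ and $g\in t(x)$. For initial points this is \eqref{types}. For $x=F$, use $c(ga)=(cg)a$. If $g\in\rho(F)$ then $cg\in F$ for all $c\in F$, so $F[ga]\subseteq F[a]$. If $\bar g\in\rho(F)$ then $F$ contains some $c\bar g$, and $0=((c\bar g)g)a\in F[ga]$.

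Next we show that $D_a\in t(x)$ implies $0\notin x[a]$. Let $x=F$ and $c\in F$. If $ca=0$, then $cD_a=D_{ca}(cD_a)+A_{ca}(cD_a)=0$ by (G6) and (G7), although $cD_a\in F$. Now let $x=\mu=\lambda(F)$ and $c\in F$. If $D_a,g\in\mu$ then $g(D_ac)\in F$, so $A_{ga}\notin\mu$ by (G7), and $D_{ga}\in\mu$. By induction $D_b\in\mu$ for all $b\in\mu[a]$. Since $D_0\notin\mu$ by (G6), we get $0\notin\mu[a]$.

The last assertion of the lemma follows by applying Lemma~\ref{sep} to $\bigcup_{e\in E}x[e]$ and $\{0\}$. In particular $x\in\dom(\to_a)$ if $D_a\in t(x)$. If instead $A_a\in t(x)$, then $x\to_aG$ would give $x\to_{A_aa}G$, contrary to (G6). So $x\in\dom(\to_a)$ exactly when $D_a\in t(x)$, and the four guard operations are preserved.

Finally, if $a\not\le b$, take a prime filter $G$ containing $a$ and not $b$. The pair $(\lambda(G),G)$ is in $\to_a$ and not in $\to_b$.
\end{proof}

\subsection{What locality provides}

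A \emph{typed representation} of a $\Gamma$-algebra is a representation $a\mapsto{\to_a}$ together with an equivalence relation $\sim$ on its base that is a bisimulation: if $x'\sim x\to_ay$, then $x'\to_ay'$ for some $y'\sim y$. In a typed representation, write $x\Rightarrow_ay$ if $x\to_ay'$ for some $y'\sim y$.

Two $n$-tuples $\bar a,\bar a'$ \emph{agree near} $y$ if, for each $k$, the relations $\to_{a_k}$ and $\to_{a'_k}$ have the same row at every $x$ with $x\Rightarrow_{a_1+a_1'}y$. This depends only on the $\sim$-class of $y$. An $n$-ary operation $f$ is \emph{determined} if $f(\bar a)\le a_1$ always holds, and $\to_{f(\bar a)}$ and $\to_{f(\bar a')}$ have the same column at $y$ whenever $\bar a,\bar a'$ agree near $y$.

\begin{lemma}\label{det}
In the representation of Lemma~\ref{rep}, let $x\sim x'$ mean $t(x)=t(x')$. This is a typed representation, and the local splitting $f$ is determined.
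\end{lemma}
\begin{proof}
For relations, the intersection of two guards is a guard:
\[D_b\cap D_c=D_{D_b\comp c},\qquad A_b\cap D_c=D_{A_b\comp c},\qquad A_b\cap A_c=A_{b\cup c}.\]
As $\M$ has been represented, it follows that $\{ag:g\in t(y)\}$ and $\{D_{ag}b:g\in t(y)\}$ are directed, for all $a,b\in\M$ and $y\in X$. The last assertion of Lemma~\ref{rep}, applied to the first set, gives
\begin{equation}\label{sat}
x\Rightarrow_ay\iff D_{ag}\in t(x)\text{ for all }g\in t(y).
\end{equation}
The right side depends on $x$ only through $t(x)$, so $\sim$ is a bisimulation.

Let $\bar a,\bar a'$ agree near $y$, and put $s=a_1+a_1'$. Fix $k$, and suppose that $D_{sg}a_k\not\le a'_k$ for all $g\in t(y)$. By Lemma~\ref{sep}, some prime filter $G$ contains all these elements $D_{sg}a_k$ and omits $a'_k$. For $\mu=\lambda(G)$ we then have $\mu\Rightarrow_sy$ by \eqref{sat}, while $\mu\to_{a_k}G$ and $\mu\not\to_{a'_k}G$. This contradicts agreement near $y$.

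So $D_{sg}a_k\le a'_k$ for some $g\in t(y)$, and symmetrically. Intersecting six guards, we obtain one $g\in t(y)$ such that $a_k$ and $a'_k$ have the same rows on $\dom(sg)$ for $k=1,2,3$. Hence $a_1g=a'_1g$, and $ha_k=ha'_k$ for $h=D_{a_1g}$. By (L), $f(\bar a)g=f(\bar a')g$. Since $y$ satisfies $g$, the columns at $y$ coincide.
\end{proof}

\section{A universal term}\label{universal}

So far the abstract splitting has no concrete meaning. The next result gives it one. Part (ii) is needed only in Section~\ref{loops}.

\begin{pro}\label{coding}
For each $n\ge1$ there are $n$-ary relational terms $\delta_n$ and $\delta_n^+$, with $\delta_n$ local on every $\Rel(X)$, such that the following holds. Let $\M$ be a $\Gamma$-algebra with a typed representation, and let $f$ be an $n$-ary operation on $\M$.
\begin{enumerate}
\item[(i)] If $f$ is determined, then $\M$ has a $\Gamma$-representation that takes $f$ to $\delta_n$.
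\item[(ii)] If $\sim$ has one class, and $f(\bar a)=0$ whenever $a_1=0$, then $\M$ has a $\Gamma$-representation that takes $f$ to $\delta^+_n$.
\end{enumerate}
In both cases the new representation consists of irreflexive relations, and it retains every equality $a=\bigcup_ia_i$, finite or infinite, that holds in the given one.
\end{pro}

We first spread the given representation along a dense order. We then take many copies of the result and attach extra points that have no predecessors. The operations of $\Gamma$ are unaffected by these points, which store a table of $f$. The term $\delta_n$ reads the table.

Fix $\M$, its typed representation on $X$, and an operation $f$ as in (i) or (ii).

\subsection{Levels and views}

Choose a linear order $Z$ without end points, with maps $\pi:Z\to X$ and $\beta:Z\to\mathbb Q$, such that between any two points of $Z$ there are points $p$ of every \emph{colour} $(\pi p,\beta p)\in X\times\mathbb Q$. Such orders exist for finitely many colours, and so by compactness for any set of colours. Members of $Z$ are called \emph{levels}. Let $(p,q)\in a^Z$ if $p<q$ and
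\[(\beta p=\beta q\text{ and }\pi p\to_a\pi q)\quad\text{or}\quad(\beta p<\beta q\text{ and }\pi p\Rightarrow_a\pi q).\]

This is a $\Gamma$-representation. It is clearly injective and preserves $\emptyset$ and all unions. We have $p\in\dom(a^Z)$ if and only if $\pi p\in\dom(\to_a)$, and domains are unions of $\sim$-classes, so the guard operations are preserved. As $\sim$ is a bisimulation, $\Rightarrow_{ab}$ is the composition of $\Rightarrow_a$ and $\Rightarrow_b$. Together with ${\to_a}\subseteq{\Rightarrow_a}$, this gives $a^Z\comp b^Z\subseteq(ab)^Z$. Conversely, let $(p,r)\in(ab)^Z$. Take an intermediate point $y\in X$ for $\to$ or $\Rightarrow$, as appropriate. Then any $q$ between $p$ and $r$ of colour $(y,(\beta p+\beta r)/2)$ has $(p,q)\in a^Z$ and $(q,r)\in b^Z$.

By density, a non-empty row of $a^Z$ at $p$ has infimum $p$, and a non-empty column at $q$ has supremum $q$.

A \emph{question} is a triple $(k,p,T)$ with $1\le k\le n$, $p\in Z$ and $T\subseteq Z$. Let $\Phi$ be the set of questions. For $\bar a\in\M^n$ and $q\in Z$, the \emph{view} $V(\bar a,q)$ is the set of questions $(k,p,T)$ such that
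\begin{itemize}
\item $(p,q)\in a_1^Z$, and
\item some set $W$, either empty or a column of $a_k^Z$, coincides with $T$ on $\{p':a_1^Z(p)\subseteq a_1^Z(p')\}$.
\end{itemize}

\begin{lemma}\label{view}
If $V(\bar a,q)=V(\bar a',q')\neq\emptyset$, then $q=q'$ and $\bar a,\bar a'$ agree near $\pi q$.
\end{lemma}
\begin{proof}
The question $(1,p,\emptyset)$ is in $V(\bar a,q)$ exactly when $(p,q)\in a_1^Z$. So the column $C$ of $a_1^Z$ at $q$ is also the column of $(a_1')^Z$ at $q'$. It is non-empty, whence $q=\sup C=q'$.

Let $x\Rightarrow_{a_1+a_1'}\pi q$ and $x\to_{a_k}w$. Take a rational $\alpha<\beta q$ and levels $r<p<q$, where $p$ has colour $(x,\alpha)$ and $r$ has colour $(w,\alpha)$. Then $p\in C$. Let $T$ be the column of $a_k^Z$ at $r$. The question $(k,p,T)$ is in $V(\bar a,q)$, so it is in $V(\bar a',q)$, with some witness $W$.

Let $B$ be the set of levels $p'\le p$ of colour $(x,\alpha)$. Each of them has $(a'_1)^Z(p)\subseteq(a'_1)^Z(p')$, so
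\[B\cap W=B\cap T=\{p'\in B:p'<r\}.\]
This set is non-empty. Hence $W$ is the column of $(a_k')^Z$ at some $r'$, and $B\cap W=\{p'\in B:p'<r'\}$. As $B$ is dense below $p$ and $r<p$, we get $r'=r$. The levels in $B$ have the same $\beta$-value as $r$, so $x\to_{a'_k}w$. The converse implication follows by symmetry.
\end{proof}

Let $\mathcal V$ be the set of non-empty views. For $V=V(\bar a,q)\in\mathcal V$, define $O_V$ to be the column of $f(\bar a)^Z$ at $q$. By Lemma~\ref{view}, this depends only on $V$. In case (i) we use that $f$ is determined, at every point equivalent to $\pi q$. In case (ii) we have $a_1\neq0$, so $\Rightarrow_{a_1}$ is the full relation and agreement near a point means $\bar a=\bar a'$.

\subsection{Storing the table}

Let $\Omega$ be the disjoint union of $\mathcal V$ and $\mathcal V\times\Phi$, and let $N=8n+2$. Identify the numbers $1,\dots,8n$, once and for all, with the quadruples $(k,\epsilon_1,\epsilon_2,\epsilon_3)$ in $\{1,\dots,n\}\times\{0,1\}^3$. Writing $[P]\in\{0,1\}$ for the truth value of $P$, we give each $o\in\Omega$ a \emph{label} $\ell(o,p)$ at each level $p$:
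\begin{align*}
\ell((V,\varphi),p)&=(k,[\varphi\in V],[p\in T],[p=p_0])\qquad\text{for }\varphi=(k,p_0,T),\\
\ell(V,p)&=N-1+[p\in O_V].
\end{align*}
Let $I$ be $\Omega\times\{0,\dots,N\}$ together with one extra element, and put
\[J_{(V,\varphi)}=\{(V,\varphi)\}\times\{0,\dots,N\},\qquad
J_V=(\{V\}\times\{0,\dots,N\})\cup\bigcup_{\varphi\in\Phi}J_{(V,\varphi)}.\]

Each point of the new base $Y$ has a level $p\in Z$ and an \emph{address}, which is a function $s:J\to\{0,1\}$ with $J\subseteq I$. The number of points with address $s$ and level $p$ is given by the following table, and is zero in all other cases.
\[\begin{array}{llc}
\text{kind of point}&J=\dom(s)&\text{number}\\ \hline
\text{inner}&I&1\\
\text{tally}&\{o\}\times\{1,\dots,j\},\ \ o\in\Omega,\ 1\le j\le\ell(o,p)&1\\
\text{reference}&\emptyset&2\\
o\text{-point}&J_o,\ \ o\in\Omega&3
\end{array}\]
We write $(s,p)$ for any one of these points. For $a\in\M$ define
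\[a^Y=\{((s,p),(d,q)): (d,q)\text{ is inner},\ s\subseteq d,\ (p,q)\in a^Z\}.\]
Thus the inner points form disjoint copies of $Z$, one for each total address $d$, and the other points have no predecessors.

A point is in $\dom(a^Y)$ exactly when its level is in $\dom(a^Z)$. An intermediate point for a pair in $(ab)^Y$ can be found in the copy of $Z$ containing the second member of the pair. It follows that $a\mapsto a^Y$ is a $\Gamma$-representation. Its relations are irreflexive, and it retains all unions.

\subsection{Reading the table}

We define formulas in binary relation symbols $a_1,\dots,a_n$ and equality. They depend only on $n$. First let
\[\f{sub}(z,z')\equiv\forall w\,(a_1(z,w)\to a_1(z',w)).\]
Call $z,z'$ \emph{twins} if $\f{sub}$ holds in both directions. Let $\f{one}(z)$ say that every twin of $z$ equals $z$. Let $\f{three}(z)$ say that $z$ has two distinct twins other than itself, and let $\f{two}(z)$ say that neither of these holds. Put $\f{ht}_0(z)\equiv(z=z)$ and
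\begin{align*}
\f{ref}(z,z')&\equiv\f{sub}(z,z')\wedge\f{two}(z')\wedge\forall z''\,(\f{sub}(z,z'')\wedge\f{two}(z'')\to\f{sub}(z',z'')),\\
\f{lev}(z,z')&\equiv\exists z''\,(\f{ref}(z,z'')\wedge\f{ref}(z',z'')),\\
\f{ext}(z,z')&\equiv\forall w\,\big(a_1(z,w)\wedge\exists z''(\f{ref}(z',z'')\wedge a_1(z'',w))\to a_1(z',w)\big),\\
\f{same}(z,z')&\equiv\f{ext}(z,z')\wedge\f{ext}(z',z),\\
\f{ht}_{j+1}(z)&\equiv\exists z'\,(\f{sub}(z,z')\wedge\neg\f{sub}(z',z)\wedge\f{lev}(z,z')\wedge\f{one}(z')\wedge\f{ht}_j(z')),\\
\f{lab}_j(z)&\equiv\f{three}(z)\wedge\f{ht}_j(z)\wedge\neg\f{ht}_{j+1}(z)\qquad(1\le j\le N).
\end{align*}
Fix $\bar a\in\M^n$ and interpret the formulas in $(Y,a_1^Y,\dots,a_n^Y)$.

\begin{lemma}\label{meaning}
Let $z=(s,p)$ and $z'=(s',p')$ lie in $\dom(a_1^Y)$.
\begin{enumerate}
\item[(i)] $\f{lev}(z,z')$ holds if and only if $p=p'$.
\item[(ii)] If $a_1^Z(p)\cap a_1^Z(p')\ne\emptyset$, then $\f{ext}(z,z')$ holds if and only if $s\supseteq s'$.
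\item[(iii)] $\f{lab}_j(z)$ holds if and only if $z$ is an $o$-point for some $o$ with $\ell(o,p)=j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The row of $a_1^Y$ at $z$ is the non-empty product $\{d\in\{0,1\}^I:d\supseteq s\}\times a_1^Z(p)$. So
\begin{equation}\label{sub}
\f{sub}(z,z')\iff s\supseteq s'\text{ and }a_1^Z(p)\subseteq a_1^Z(p').
\end{equation}
Since $p=\inf a_1^Z(p)$, the twins of $z$ are the points with the same address and level. Hence $\f{one}$, $\f{two}$ and $\f{three}$ report the numbers in the table. By \eqref{sub}, $\f{ref}(z,z')$ says that $z'$ is a reference point of level $p$. This gives (i). It also shows that $\f{ext}(z,z')$ says that $d\supseteq s$ implies $d\supseteq s'$ for all inner points $(d,r)$ with $r\in a_1^Z(p)\cap a_1^Z(p')$, which gives (ii).

For (iii), let $z$ be an $o$-point. Then $\f{ht}_j(z)$ says that $J_o$ contains a strictly decreasing chain of $j$ sets, each the domain of the address of a tally point of level $p$. The sets in such a chain all belong to one $o'\in\Omega$, and the longest chain for $o'$ has length $\ell(o',p)$. If $o=(V,\varphi)$, only $o'=o$ is possible. If $o=V$, then $o'$ may also be some $(V,\varphi)$, but $\ell((V,\varphi),p)\le8n<\ell(V,p)$. In both cases the greatest length is $\ell(o,p)$.
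\end{proof}

We use four kinds of disjunction of the formulas $\f{lab}_j(z)$, over labels $j=(k,\epsilon_1,\epsilon_2,\epsilon_3)$. For $\f{in}(z)$ take the labels with $\epsilon_2=1$, and for $\f{foc}(z)$ those with $\epsilon_3=1$. For $\f{yes}_k(z)$ and $\f{no}_k(z)$ take the labels with first entry $k$ and with $\epsilon_1=1$ and $\epsilon_1=0$ respectively. Now put
\begin{align*}
\f{col}_k(z)&\equiv\exists w\,\forall z'\,\big(\f{sub}(z,z')\wedge\f{same}(z,z')\to(a_k(z',w)\leftrightarrow\f{in}(z'))\big),\\
\f{ans}_k(z,v)&\equiv\exists z'\,\big(a_1(z',v)\wedge\f{same}(z,z')\wedge\f{foc}(z')\wedge\f{col}_k(z')\big),\\
\f{right}(z,v)&\equiv\textstyle\bigwedge_{k}\big((\f{yes}_k(z)\to\f{ans}_k(z,v))\wedge(\f{no}_k(z)\to\neg\f{ans}_k(z,v))\big),\\
\f{ok}(z,v)&\equiv\forall z'\,\big(a_1(z',v)\wedge\f{ext}(z,z')\to\f{right}(z',v)\big),\\
\delta_n(u,v)&\equiv a_1(u,v)\wedge\exists z\,\big(a_1(z,v)\wedge\f{lev}(u,z)\wedge\f{lab}_N(z)\wedge\f{ok}(z,v)\big),\\
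\delta^+_n(u,v)&\equiv(\exists z\,a_1(z,v))\wedge\f{ext}(v,u)\wedge\exists z\,\big(\f{ext}(v,z)\wedge\f{lev}(u,z)\wedge\f{lab}_N(z)\wedge\f{ok}(z,v)\big).
\end{align*}
We can now prove Proposition~\ref{coding}.

\medskip
\begin{proof}
Every subformula above has at most three free variables. After renaming bound variables, $\delta_n$ and $\delta_n^+$ are therefore three-variable formulas with two free variables. Every such formula over binary relations and equality is equivalent to a relational term \cite[Chapter 3]{TG}.

To see that $\delta_n$ is local on an arbitrary base, let $U$ be the column of $a_1$ at $v$. If $z\in U$ and $\f{sub}(z,z')$, then $z'\in U$. In $\delta_n$, each of the variables $u,z,z',z''$ is constrained either by $a_1(\cdot,v)$ or by $\f{sub}$ from a variable already so constrained. So these variables may be restricted to $U$. The first argument of every atomic formula $a_k(\cdot,\cdot)$ is one of them, and locality follows.

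(i) We compare the columns of $\delta_n(\bar a^Y)$ and $f(\bar a)^Y$ at $v\in Y$. Both lie in the column $U$ of $a_1^Y$ at $v$, so we may assume that $U\neq\emptyset$. Then $v=(d,q)$ is inner, the column $C$ of $a_1^Z$ at $q$ is non-empty, and
\[U=\{(s,p)\in Y:s\subseteq d,\ p\in C\}.\]
Any two levels in $C$ have the common successor $q$, so all of Lemma~\ref{meaning} applies to points of $U$. For each $o\in\Omega$, the $o$-points in $U$ are those with address $d|_{J_o}$ and level in $C$. In particular there is at least one.

Let $z=(s,p)\in U$ be a $(V,\varphi)$-point, where $\varphi=(k,p_0,T)$. The points $z'\in U$ with $\f{same}(z,z')$ and $\f{foc}(z')$ are the points $(s,p_0)$ if $p_0\in C$, and there are none otherwise. Suppose $p_0\in C$. In $\f{col}_k((s,p_0))$ the universal quantifier ranges over the points $(s,p')$ with $a_1^Z(p_0)\subseteq a_1^Z(p')$, and $\f{in}((s,p'))$ means $p'\in T$. As $w$ varies, the set $\{p':((s,p'),w)\in a_k^Y\}$ runs through all the columns of $a_k^Z$ and the empty set. Comparing this with the definition of a view, we obtain
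\[\f{ans}_k(z,v)\iff\varphi\in V(\bar a,q).\]
So $\f{right}(z,v)$ says that $V$ and $V(\bar a,q)$ agree about $\varphi$. At points of $U$ that are not of this kind, $\f{right}$ holds trivially.

Now let $z\in U$ be a $V$-point. A $(V',\varphi)$-point $z'\in U$ satisfies $\f{ext}(z,z')$ exactly when $V'=V$, and such points exist for every $\varphi$. Therefore
\begin{equation}\label{ok}
\f{ok}(z,v)\iff V=V(\bar a,q).
\end{equation}
Finally, let $u=(s,p)\in U$. A point of level $p$ in $U$ has label $N$ exactly when it is a $V$-point with $p\in O_V$. Hence $\delta_n(u,v)$ holds if and only if $p\in O_{V(\bar a,q)}$. This says that $(p,q)\in f(\bar a)^Z$, or equivalently that $(u,v)\in f(\bar a)^Y$.

(ii) If $a_1=0$, or $v$ is not inner, the columns of $\delta_n^+(\bar a^Y)$ and $f(\bar a)^Y$ at $v$ are both empty. So let $a_1\ne0$ and let $v=(d,q)$ be inner. Since $\Rightarrow_{a_1}$ is full, every level has an $a_1^Z$-predecessor and any two levels have a common $a_1^Z$-successor. Thus Lemma~\ref{meaning} applies to all points of $Y$. The argument for \eqref{ok} then works for every $V$-point with address contained in $d$, whether or not it lies in $U$. For $u=(s,p)$ we conclude that $\delta_n^+(u,v)$ holds if and only if $s\subseteq d$ and $p\in O_{V(\bar a,q)}$, that is, if and only if $(u,v)\in f(\bar a)^Y$.
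\end{proof}

\section{Results for angelic and demonic signatures}\label{results}

\subsection{The finite axiomatisations}

Define $\vartheta=\vartheta_{\delta_3}$. We prove Theorem~\ref{main} for this relational term.

\medskip
\begin{proof}
The equations hold in every $\Rel(X)$, by Lemma~\ref{correct}(i) and the locality of $\delta_3$. Conversely, let $\M$ be a guarded semiring with a local splitting $f$. If $\M=\{0\}$, represent it as $\{\emptyset\}$. Otherwise Lemmas~\ref{rep} and~\ref{det} give a typed representation in which $f$ is determined. Proposition~\ref{coding}(i) then gives a $\Gamma$-representation taking $f$ to $\delta_3$. Its image is closed under $\delta_3$, which is a splitting there. By Lemma~\ref{correct}(ii), $\delta_3=\vartheta$ on the image, so $(\M,f)\in R(\Gamma,\vartheta)$.
\end{proof}

If no three points have the same non-empty $a$-row, then $\delta_3(a,b,c)$ is empty for all $b,c$, and $\vartheta(a,b,c)$ is just $a\cap b$. So $\vartheta$ may be regarded as a modified intersection. The next result should be compared with Andr\'eka's theorem that $R(\comp,\cup,\cap)$ is neither finitely axiomatisable nor a variety \cite{And91}. An \emph{idempotent semiring} is an algebra satisfying the part of (G1) that does not mention $0$.

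\begin{cor}\label{semiring}
$R(\comp,\cup,\vartheta)$ is the finitely based variety of idempotent semirings with a splitting.
\end{cor}
\begin{proof}
The axioms are valid by Lemma~\ref{correct}(i). Given an idempotent semiring with a splitting $f$, adjoin a new zero. For $b\ne0$ let $D_b$ act as the identity on both sides and let $A_b$ send everything to $0$. For $b=0$ exchange the two. There are no zero divisors, so (G1)--(G7) hold. Extend $f$ by putting $f(a,b,c)=0$ if $a=0$ or $b=0$, and $f(a,b,0)=f(a,b,b)$ otherwise. Then (S1)--(S3) still hold. In (L), either both sides are $0$ or both $g$ and $h$ act as the identity. Now apply Theorem~\ref{main} and discard the zero.
\end{proof}

By \eqref{demonic}, Theorem~\ref{main} covers at once every combination of the operations and orders from the introduction, whether angelic, demonic or mixed.

\begin{cor}
For every $S\subseteq\{\comp,*,\cdot,\cup,\ccup,\subseteq,\sqsubseteq,\emptyset\}$, the class $R(S)$ consists of the structures that embed in $S$-reducts of guarded semirings with a local splitting. Hence every universal sentence valid in $R(S)$ follows from {\rm(G1)--(G7), (S1)--(S3)} and {\rm(L)}.
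\end{cor}

Another consequence is that membership of a finite algebra in $R(\Gamma,\vartheta)$, or in $R(\comp,\cup,\vartheta)$, can be tested in time polynomial in its size.

\subsection{Negative result: ordinary program constructs do not suffice}

By van Benthem's theorem \cite{vB}, the first-order definable operations that are safe for bisimulation are the terms built from $\comp$, $\cup$, $1'$ and antidomain $a\mapsto A_a$. A simple reduction to Andr\'eka's theorem shows that a finite axiomatisation has to go outside this class.

\begin{pro}
Let $S$ be a set of such terms that contains $\comp$ and $\cup$, or contains $*$ and $\ccup$. Then $R(S)$ is not finitely axiomatisable.
\end{pro}
\begin{proof}
For an idempotent semiring $\M$, let $\M'$ be obtained by freely adjoining a zero and an identity. Its elements are $0$, $1$, and $a$ and $1+a$ for $a\in\M$. Let the antidomain of $0$ be $1$, and that of every other element be $0$. Then $\M'$ is an $S$-algebra. We claim that $\M\in R(\comp,\cup)$ if and only if $\M'\in R(S)$.

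If $\M\in R(\comp,\cup)$, it has a representation by left total relations \cite{HMS}. Taking the direct product of each relation with the strict order on $\mathbb Q$ makes them irreflexive as well. Together with $\emptyset$ and $1'$ they then generate a copy of $\M'$. Conversely, if $\M'\in R(S)$, then $\M$ is in $R(\comp,\cup)$ or $R(*,\ccup)$, because the terms \eqref{demonic} reduce to product and sum on $\M$. These two classes are equal \cite{HMS}.

The algebra $\M'$ is built uniformly from two copies of $\M$ and two extra points, so each first-order sentence about $\M'$ translates into one about $\M$. A finite axiomatisation of $R(S)$ would thus give one of $R(\comp,\cup)$, contrary to \cite{And88} (see also \cite[Theorem 3.1]{AM}).
\end{proof}

In particular $R(\Gamma)$ is not finitely axiomatisable, so $\vartheta$ cannot be dropped from Theorem~\ref{main}. Nor is $R(*,\ccup,\emptyset)$, a case raised in \cite{HMS}.

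\section{Introducing identity and loops}\label{loops}

Write $a^\star$ for the reflexive transitive closure of $a$. With this operation the representation class is not elementary, so we ask about equations. Redko \cite{Redko} proved that the equational theory of $R(\comp,\cup,\emptyset,1',{}^\star)$, which is that of regular languages, has no finite basis. Pratt \cite{Pratt} derived all its equations from finitely many by adding residuals, but the enlarged relational theory is again not finitely axiomatisable \cite{AMN}. We give an expansion whose entire relational equational theory is finitely based.

For relations $a,b,c$, put $r=(a\cup b\cup c)\setminus1'$ and
\[\langle a,b,c\rangle=\big(r,\ a\setminus1',\ b\setminus1',\ c\setminus1',\ (a\cap1')\comp r,\ (b\cap1')\comp r,\ (c\cap1')\comp r\big).\]
Define
\[\gamma(a,b,c)=\begin{cases}a^\star\comp b&\text{if }c=b,\\ b&\text{if }c=b\cup(a\comp b),\\ \delta_7^+\langle a,b,c\rangle&\text{otherwise.}\end{cases}\]
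When the first two cases overlap, $a\comp b\subseteq b$ and the values agree. Equality of relations can be tested by relational terms, so $\gamma$ is a relational term in $a,b,c$ and $a^\star$.

\begin{thm}\label{kleene}
The equational theory of $R(\comp,\cup,\emptyset,1',{}^\star,\gamma)$ is decidable and has the following finite basis:
\begin{enumerate}
\item[(K1)] {\rm(G1)}, $1a=a1=a$, $a^\star=1+aa^\star$, $(ab)^\star a=a(ba)^\star$, $(a+b)^\star=a^\star(ba^\star)^\star$ and $a^{\star\star}=a^\star$;
\item[(K2)] $\gamma(a,b,b)=a^\star b$ and $\gamma(a,b,b+ab)=b$;
\item[(K3)] $\gamma(0,0,1)=\gamma(0,1,0)=\gamma(1,0,1)=\gamma(1,1,0)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
The equations are valid; for (K3), note that $\delta_7^+$ is empty when its first argument is. By (K2), $ab\le b$ implies $a^\star b=b$. The left-handed completeness theorem \cite{KS} states that (K1) and this implication entail every equation valid for regular languages. So all those equations hold in each model of the axioms.

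\emph{The free algebra.} Call a triple $t=(a,b,c)$ of languages \emph{exceptional} if $c\notin\{b,b\cup ab\}$ and $a\cup b\cup c$ contains a non-empty word. Let $\Sigma_0$ be the set of variables. Obtain $\Sigma_{i+1}$ from $\Sigma_i$ by adding a new letter $e_t$ for each exceptional triple $t$ of regular languages over $\Sigma_i$ that does not yet have one. Let $\mathcal F$ be the algebra of regular languages over $\Sigma=\bigcup_i\Sigma_i$, each using finitely many letters. Define $\gamma$ on $\mathcal F$ by (K2) where that applies, by $\gamma(t)=\{e_t\}$ for exceptional $t$, and by (K3) on the four remaining triples.

Let $\mathcal K$ be a model of the axioms. Any map $h:\Sigma_0\to\mathcal K$ extends to the regular languages over $\Sigma_0$, by the first paragraph. Put $h(e_t)=\gamma(h(t))$ for the letters added at the next stage, extend again, and continue. The resulting map $\mathcal F\to\mathcal K$ preserves $\gamma$, by this choice and by (K2) and (K3). So if two terms have the same value in $\mathcal F$ when each variable is read as a letter, their equality follows from the axioms. It remains to represent $\mathcal F$.

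\emph{The representation.} Let $\M$ consist of the members of $\mathcal F$ that omit the empty word $\varepsilon$, with guards acting as in Corollary~\ref{semiring}. On the set of words over $\Sigma$, let $x\to_ay$ mean $y\in xa$. Every non-empty language gives a left total relation, so this is a typed representation with a single $\sim$-class. It preserves all unions.

For an exceptional $t$, form the tuple $\langle t\rangle\in\M^7$ by the formula above, reading $1'$ as $\{\varepsilon\}$. Its first entry is non-empty, so the last three entries record which members of $t$ contain $\varepsilon$. Hence $\langle t\rangle$ determines $t$. Define $f(\langle t\rangle)=\{e_t\}$, and let $f$ be $0$ on all other tuples. Proposition~\ref{coding}(ii) gives a representation $a\mapsto a^Y$ of $\M$ taking $f$ to $\delta_7^+$. For $a\in\mathcal F$, let $\eta(a)$ be $(a\setminus\{\varepsilon\})^Y$, together with $1'$ if $\varepsilon\in a$.

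The map $\eta$ preserves $0$, $1$, sums and products. It preserves ${}^\star$ because infinite unions are retained. The relations $a^Y$ are irreflexive, so $\eta$ is injective and $\langle\eta(t)\rangle=\langle t\rangle^Y$. By injectivity, $t$ and $\eta(t)$ fall under the same case in the definition of $\gamma$. In the third case, $\delta_7^+\langle\eta(t)\rangle$ is $\eta(\{e_t\})$ if $t$ is exceptional and is empty otherwise. So $\eta$ preserves $\gamma$ and represents $\mathcal F$.

Thus an equation is valid for relations if and only if its two sides have the same value in $\mathcal F$, if and only if it follows from the axioms. Values in $\mathcal F$ can be computed by recursion on terms, using tests for equality of regular languages. This gives decidability.
\end{proof}

\section{Open problems}

Theorem~\ref{main} does not cover the constant $1'$, the full relation or converse. Each of these can force every point to have a predecessor, and so rule out the extra points of Section~\ref{universal}. Does $R(\comp,\cup,1')$ have a finitely axiomatisable expansion by first-order definable operations, or by permutation-invariant ones? Theorem~\ref{kleene} concerns equations only and does not decide this.

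The term $\vartheta$ is long, and it has no evident meaning for programs apart from being a splitting. We do not know whether there is a short replacement, or one that is monotone in each argument.

Lastly, we have treated guards and loops separately. It is open whether Theorem~\ref{kleene} extends to the signature with antidomain. That would give a finitely based relational theory containing skip, iteration and both the angelic and demonic operations.

\end{document}
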